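\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Cramer's rule and the representation category
of the quantum group $S_\mu U(d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof of Pinzari's characterization of the representation category
of $S_\mu U(d)$ is given. An induction based on Cramer's rule replaces
Markov traces and the representation theory of Hecke algebras.
\end{abstract}

\section{Introduction}

Doplicher and Roberts showed in \cite{DR} that a permutation symmetry and a
determinant suffice to recognize the representation category of $SU(d)$
inside a tensor $C^*$--category. Pinzari extended this to the quantum group
$S_\mu U(d)$ of Woronowicz \cite{Wo}. If an object $\rho$ has a Hecke
symmetry, and $R\in(\iota,\rho^d)$ obeys four relations satisfied by the
quantum determinant $S$, then $S\mapsto R$ extends uniquely to a faithful
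tensor $^*$--functor on $\text{Rep}(S_\mu U(d))$ \cite[Theorem 6.2]{P}.
Our purpose is to give a simpler proof of this result (Theorem 5.1).
\smallskip

The proof in \cite{P} identifies the kernel of the action of the Hecke
algebra on $\rho^n$. A left inverse of $\rho$ gives a Markov trace, the trace
determines the kernel, and the kernel in the model is described by Young
diagrams. Markov traces play the same role in the classification theorem of
Kazhdan and Wenzl \cite{KW} and in the work of Jordans \cite{Jor}, who
extends Pinzari's theorem to twisted categories. There are also algebraic
presentations by webs. That of Cautis, Kamnitzer and Morrison \cite{CKM}
rests on skew Howe duality, and Poudel \cite{Po} deduces from it the
completeness of Sikora's relations \cite{Si}.
\smallskip

We shall not compute any kernel or trace. The four relations imply a linear
identity which, for $\mu=1$, is Cramer's rule
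$$\sum_{k=1}^{d+1}(-1)^k\det(v_1,\dots,\widehat{v_k},\dots,v_{d+1})\,v_k=0,
\qquad v_k\in{\mathbb C}^d.$$
This identity shows in $d$ steps that compression by $R\otimes1$ takes Hecke
operators to Hecke operators (Lemma 3.3). Hence every arrow from $\iota$ to
$\iota$ built from $R$ and the symmetry is a scalar. Applying this to the
pair $(S,R)$ in a product category, we find that the pair generates the
graph of the required functor. So the functor is at once well defined,
tensor and faithful.
\smallskip

Several ingredients have antecedents. That positivity and an evaluation of
closed diagrams determine a category is a standard principle of planar
algebras \cite{Jon}. Moving all generators to one side, as we do in
Proposition 3.4, is the first step of the jellyfish algorithm \cite{BMPS},
and a similar normal form is used in \cite{DR} and \cite{P}. The closest
earlier evaluation is Sikora's \cite[Theorem 1]{Si}, which turns a closed web
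into links and evaluates these by the skein relation. Lemma 3.3 takes the
place of that step and needs no ribbon structure. Its proof is an exchange
argument of the kind familiar from the Garnir relations for Specht modules
(see \cite{DJ}, \cite{Ma}).
\smallskip

Section 2 fixes notation, and section 3 contains the exchange argument. In
section 4 we check the four relations for $S$, and in section 5 we prove the
theorem. We quote only the standard basis of the Hecke algebra, the Hecke
relations for the Jimbo--Woronowicz operator, and Woronowicz's description of
$\text{Rep}(S_\mu U(d))$ as the category generated by $S$. No result of
\cite{P} is assumed.

\section{Preliminaries on Hecke algebras and symmetries}

Fix $d\geq2$ and $\mu>0$, and set
$$q=\mu^2,\qquad \nu=(-\mu)^{d-1},\qquad
n!_q=\prod_{k=1}^n(1+q+\dots+q^{k-1}).$$
The Hecke algebra $H_n(q)$ is the unital $^*$--algebra with selfadjoint
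generators $g_1,\dots,g_{n-1}$ and relations
$$g_kg_l=g_lg_k\ \ (|k-l|>1),\qquad g_kg_{k+1}g_k=g_{k+1}g_kg_{k+1},\qquad
g_k^2=(q-1)g_k+q.$$
We put $H_0(q)=H_1(q)={\mathbb C}$, regard $H_n(q)$ as a subalgebra of
$H_{n+1}(q)$, and write $\sigma$ for the shift $g_k\mapsto g_{k+1}$. An
increasing product $g_k\cdots g_l$ means $1$ when $l=k-1$.

Let ${\mathbb P}_n$ be the symmetric group, $s_k$ the transposition
$(k\ k+1)$, and $i(p)$ the number of inversions of $p$, which is also its
length. Replacing each $s_k$ by $g_k$ in a reduced word for $p$ gives an
element $g_p$ independent of the word, and these elements form a basis of
$H_n(q)$ \cite[Chapter 1]{Ma}. Set
$$A_n=\sum_{p\in{\mathbb P}_n}g_p,\qquad
C_n=\sum_{k=1}^{n+1}g_k\cdots g_n.$$
Each element of ${\mathbb P}_{n+1}$ factors uniquely as $p\,s_1\cdots s_k$
with $p(1)=1$, and also as $s_k\cdots s_n\,p$ with $p(n+1)=n+1$. In both cases
the lengths add. Therefore
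$$H_{n+1}(q)=\sum_{k=0}^n\sigma(H_n(q))\,g_1\cdots g_k,\eqno(2.1)$$
$$A_{n+1}=C_nA_n,\qquad \sum_{p\in{\mathbb P}_n}q^{i(p)}=n!_q.\eqno(2.2)$$
(Inverting the first factorization gives the recursion that defines $A_n$ in
\cite{P}.) Pairing $p$ with $s_kp$, or with $ps_k$, exhibits $1+g_k$ as a
left, or right, factor of $A_n$. As $g_k(1+g_k)=q(1+g_k)$, we get
$$g_kA_n=A_ng_k=qA_n,\qquad 1\leq k<n.\eqno(2.3)$$

Tensor categories and tensor functors are strict and complex linear. The
tensor unit is $\iota$, and $(\rho^n,\rho^m)$ is the space of arrows from
$\rho^n$ to $\rho^m$. A {\sl Hecke $^*$--symmetry} for an object $\rho$ of a
tensor $^*$--category is a family of unital $^*$--homomorphisms
$\varepsilon:H_n(q)\to(\rho^n,\rho^n)$ of the form
$$\varepsilon(g_k)=1_{\rho^{k-1}}\otimes g\otimes1_{\rho^{n-k-1}}$$
for a single arrow $g\in(\rho^2,\rho^2)$. We usually omit $\varepsilon$ when
composing an element of $H_n(q)$ with an arrow.

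\section{Special intertwiners and Cramer's rule}

In this section $\rho$ is an object of a tensor $^*$--category, with a Hecke
$^*$--symmetry $\varepsilon$. It will be important that we do {\sl not} assume
$(\iota,\iota)={\mathbb C}$. The following relations are those of
\cite[Definition 6.1]{P}.
\medskip

\noindent{\bf 3.1 Definition} An arrow $R\in(\iota,\rho^d)$ is a {\sl special
intertwiner} if
$$R^*R=d!_q\,1_\iota,\eqno(3.1)$$
$$(R^*\otimes1_\rho)(1_\rho\otimes R)=(d-1)!_q\,\nu\,1_\rho,\eqno(3.2)$$
$$RR^*=\varepsilon(A_d),\eqno(3.3)$$
$$g_1\cdots g_d\,(R\otimes1_\rho)=-\nu\,1_\rho\otimes R.\eqno(3.4)$$
When such an arrow exists, $\rho$ is a {\sl special object of dimension $d$}.
\medskip

We abbreviate $R_m=R\otimes1_{\rho^m}$, so that $R_mh=\sigma^d(h)R_m$ for
$h\in H_m(q)$.
\medskip

\noindent{\bf 3.2 Lemma} {\sl Let $R$ satisfy $(3.1)$--$(3.3)$. Then
$$g_kR=qR,\qquad R^*g_k=qR^*,\qquad 1\leq k<d,\eqno(3.5)$$
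and $(3.4)$ is equivalent to Cramer's rule}
$$C_d\,(R\otimes1_\rho)=0.\eqno(3.6)$$

\noindent{\bf Proof} By $(3.1)$ and $(3.3)$, $A_dR=d!_qR$. So $(3.5)$ follows
from $(2.3)$ and taking adjoints. Since $\sigma(A_{d-1})$ involves only
$g_2,\dots,g_{d-1}$, it multiplies $R_1$ by $(d-1)!_q$. Using $(2.2)$, $(3.3)$
and the adjoint of $(3.2)$ in turn,
$$(d-1)!_q\,\sigma(C_{d-1})R_1=\sigma(A_d)R_1
=(1_\rho\otimes RR^*)R_1=(d-1)!_q\,\nu\,1_\rho\otimes R.$$
Now $C_d=g_1\cdots g_d+\sigma(C_{d-1})$, so
$C_dR_1=g_1\cdots g_dR_1+\nu\,1_\rho\otimes R$.\hfill$\square$
\medskip

The next lemma is the main step.
\medskip

\noindent{\bf 3.3 Lemma} {\sl If $R$ is a special intertwiner then, for all
$m\geq0$,}
$$R_m^*\,\varepsilon(H_{d+m}(q))\,R_m\subset\varepsilon(H_m(q)).$$

\noindent{\bf Proof} For $0\leq j\leq d$ let $K_j=\sigma^j(H_{d+m-j}(q))$,
the unital subalgebra of $H_{d+m}(q)$ generated by the $g_k$ with $k>j$, and
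set
$$W_j=R_m^*K_jR_m.$$
Since $R_mh=\sigma^d(h)R_m$ and $K_d\subset K_j$, each $W_j$ is stable under
right multiplication by $H_m(q)$, and $W_d=\varepsilon(H_m(q))$ by $(3.1)$. It
is therefore enough to show that $W_j\subset W_{j+1}$ for $j<d$.

By $(2.1)$, $W_j$ is spanned by the arrows
$$R_m^*\,a\,g_{j+1}\cdots g_l\,R_m,\qquad a\in K_{j+1},\quad j\leq l<d+m.$$
If $l<d$, such an arrow equals $q^{l-j}R_m^*aR_m\in W_{j+1}$ by $(3.5)$.
If $l\geq d$, then $m\geq1$ and
$g_{d+1}\cdots g_lR_m=R_m\,g_1\cdots g_{l-d}$, so we need only treat $l=d$.
Put
$$y_k=R_m^*\,a\,g_k\cdots g_d\,R_m,\qquad 1\leq k\leq d+1.$$
We must show that $y_{j+1}\in W_{j+1}$. For $k\geq j+2$ we have
$y_k\in W_{j+1}$ by definition. For $k\leq j$ the generator $g_k$ commutes
with $a$, so $y_k=qy_{k+1}$ by $(3.5)$. Cramer's rule $(3.6)$ gives
$\sum_ky_k=0$, that is,
$$(1+q+\dots+q^j)\,y_{j+1}=-\sum_{k=j+2}^{d+1}y_k\in W_{j+1}.$$
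The coefficient on the left is positive, and the lemma follows.
\hfill$\square$
\medskip

\noindent{\bf 3.4 Proposition} {\sl Let $R$ be a special intertwiner. In the
tensor $^*$--subcategory generated by $R$ and $g$, every arrow from $\iota$ to
$\iota$ is a complex multiple of $1_\iota$.}
\medskip

\noindent{\bf Proof} Applying $(3.4)$ $r$ times gives
$$1_{\rho^r}\otimes R\otimes1_{\rho^s}\in H_{d+r+s}(q)\,R_{r+s}.$$
Hence every arrow of the subcategory is a linear combination of composites of
Hecke operators $\varepsilon(h)$ and arrows $R_m$, $R_m^*$.

Define $V_n\subset(\iota,\rho^n)$ by $V_{kd}=H_{kd}(q)R^{\otimes k}$, and
$V_n=0$ if $d$ does not divide $n$. In particular $V_0={\mathbb C}1_\iota$.
Hecke operators preserve these spaces. For $m=kd$, $h\in H_m(q)$ and
$h'\in H_{d+m}(q)$,
$$R_m\,hR^{\otimes k}=\sigma^d(h)R^{\otimes(k+1)}\in V_{d+m},$$
$$R_m^*\,h'R^{\otimes(k+1)}=(R_m^*h'R_m)R^{\otimes k}\in V_m,$$
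the latter by Lemma 3.3. So the family $(V_n)$ is stable under composition
on the left with all arrows of the subcategory. If $X$ is such an arrow from
$\iota$ to $\iota$, then $X=X\circ1_\iota\in V_0$.\hfill$\square$

\section{The model special intertwiner}

Let $H$ be a Hilbert space with orthonormal basis $\psi_1,\dots,\psi_d$, and
let ${\cal L}_H$ be the category of all linear maps between its tensor powers.
We write $[a_1,\dots,a_n]$ for $\psi_{a_1}\otimes\dots\otimes\psi_{a_n}$ and
call it a word. The operator $g_q$ of Jimbo \cite{Ji} and Woronowicz
\cite{Wo} is given by $g_q[a,a]=-[a,a]$ and
$$g_q[a,b]=-\mu[b,a],\qquad g_q[b,a]=(q-1)[b,a]-\mu[a,b],\qquad a<b.$$
It is selfadjoint and its translates satisfy the Hecke relations, so it
defines a Hecke $^*$--symmetry for $H$. The quantum determinant is
$$S=\sum_{p\in{\mathbb P}_d}(-\mu)^{i(p)}[p(1),\dots,p(d)]
\in({\mathbb C},H^{\otimes d}).$$

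The following statement is contained in \cite[Lemmas 5.1 and 5.4]{P}. We
verify the first three relations much as is done there. Thanks to Lemma 3.2,
the fourth needs no separate computation.
\medskip

\noindent{\bf 4.1 Proposition} {\sl $S$ is a special intertwiner.}
\medskip

\noindent{\bf Proof} Relation $(3.1)$ is the second formula in $(2.2)$.

Let $S_{(j)}\in H^{\otimes(d-1)}$ be defined like $S$, from the ordered basis
with $\psi_j$ omitted. These vectors are mutually orthogonal and have squared
norm $(d-1)!_q$. Sorting the words of $S$ by their first or last letter gives
$$S=\sum_j(-\mu)^{j-1}\psi_j\otimes S_{(j)}
=\sum_j(-\mu)^{d-j}S_{(j)}\otimes\psi_j.$$
Hence $(S^*\otimes1_H)(\psi_j\otimes S)=(-\mu)^{j-1}(-\mu)^{d-j}(d-1)!_q\,\psi_j$,
which is $(3.2)$.

When a reduced product $g_p$ is applied to $[1,\dots,d]$, each factor swaps an
increasing pair of letters. So
$g_p[1,\dots,d]=(-\mu)^{i(p)}[p^{-1}(1),\dots,p^{-1}(d)]$, and
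$S=A_d[1,\dots,d]$. From $A_ng_k=qA_n$ we obtain
$$A_n[\dots,a,a,\dots]=0,\qquad
A_n[\dots,b,a,\dots]=-\mu A_n[\dots,a,b,\dots],\quad a<b.$$
Thus $A_n$ annihilates every word with a repeated letter, and
$A_d[p(1),\dots,p(d)]=(-\mu)^{i(p)}S$. This proves $(3.3)$.

Finally, every word of length $d+1$ has a repeated letter, so
$$C_d(S\otimes\psi_j)=A_{d+1}[1,\dots,d,j]=0.$$
By Lemma 3.2, $(3.4)$ holds.\hfill$\square$

\section{The characterization of $\text{Rep}(S_\mu U(d))$}

By Woronowicz's construction \cite{Wo}, the intertwiners between tensor powers
of the fundamental representation of $S_\mu U(d)$ form the tensor
$^*$--subcategory of ${\cal L}_H$ generated by $S$. We denote it by
$\text{Rep}(S_\mu U(d))$. Subobjects are dealt with in the closing remark.
\medskip

\noindent{\bf 5.1 Theorem} (Pinzari) {\sl Let ${\cal T}$ be a tensor
$C^*$--category with $(\iota,\iota)={\mathbb C}$. Let $\rho$ be an object with
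a Hecke $^*$--symmetry of parameter $q=\mu^2$ and a special intertwiner
$R\in(\iota,\rho^d)$, $d\geq2$. Then exactly one tensor $^*$--functor
$$F:\text{\rm Rep}(S_\mu U(d))\to{\cal T}$$
satisfies $F(H)=\rho$ and $F(S)=R$, and this functor is faithful.}
\medskip

\noindent{\bf Proof} Uniqueness is clear, since $S$ generates the domain.

Consider the tensor $^*$--category ${\cal L}_H\times{\cal T}$, with all
operations defined componentwise. The pair $(g_q,g)$ defines a Hecke
$^*$--symmetry for the object $(H,\rho)$, and $(S,R)$ is a special intertwiner
by Proposition 4.1. Let ${\cal D}$ be the tensor $^*$--subcategory generated
by these two pairs. We claim that, for every arrow $(X,Y)$ of ${\cal D}$,
$$X=0\quad\Longleftrightarrow\quad Y=0.\eqno(5.1)$$

Let $Y\in(\rho^n,\rho^m)$, and argue by induction on $n$, for all $m$ at once.
If $n=0$, Proposition 3.4 gives $(X^*X,Y^*Y)=(c,c\,1_\iota)$ for a single
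complex number $c$. So $\|X\|^2=|c|=\|Y\|^2$, and $(5.1)$ holds. If $n>0$, put
$$Y'=(Y\otimes1_{\rho^{d-1}})(1_{\rho^{n-1}}\otimes R)
\in(\rho^{n-1},\rho^{m+d-1}),$$
and define $X'$ from $X$ and $S$ in the same way. Then $(X',Y')$ is an arrow
of ${\cal D}$. By the adjoint of $(3.2)$,
$$(1_{\rho^m}\otimes R^*)(Y'\otimes1_\rho)
=Y\bigl(1_{\rho^{n-1}}\otimes(1_\rho\otimes R^*)(R\otimes1_\rho)\bigr)
=(d-1)!_q\,\nu\,Y.$$
So $Y'=0$ if and only if $Y=0$, and likewise for $X$. This completes the
induction.

The arrow spaces of ${\cal D}$ are linear, so $(5.1)$ says that $X\mapsto Y$
is a well defined, linear and injective map on the first components of
${\cal D}$. It preserves identities, composition, tensor products and
adjoints, because ${\cal D}$ is a tensor $^*$--subcategory, and it sends $S$ to
$R$. Its domain is a tensor $^*$--subcategory of ${\cal L}_H$ containing $S$,
and hence contains $\text{Rep}(S_\mu U(d))$. Its restriction to that category
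is the required functor.\hfill$\square$
\medskip

\noindent{\it Remark} The operator $g_q$ is itself an intertwiner of
$S_\mu U(d)$ \cite{Wo}, and $F(g_q)=g$ by construction. So $F$ preserves the
Hecke symmetries. If subobjects and direct sums are adjoined to both
categories, $F$ extends to a faithful tensor $^*$--functor between the
completions: one applies it to projections, and entrywise to matrices of
arrows.

\end{document}
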